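\documentclass[reprint,amsmath,amssymb,aps,longbibliography]{revtex4-1}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp uncertainty relations for total currents in Bayes nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known thermodynamic uncertainty relations for Bayes nets constrain the
current at each node separately. They do not constrain the sum of those
currents, since a later node can cancel the fluctuations of an earlier one.
I find the optimal scaling of the precision of that sum, for every net whose
current-carrying nodes run in local steady states. The best precision
attainable with entropy production $\sigma$ grows as $\sigma^{\gamma}$, where
$\gamma=2(3/2)^{d-1}-1$. The integer $d$ is read off from the graph, and for a
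circuit it is the depth. The conventional linear relation holds for all
processes on a graph if and only if $d=1$. I also strengthen the node-by-node
relation, for every graph.
\end{abstract}

\maketitle

\textit{Introduction.--- }
A thermodynamic uncertainty relation (TUR) limits how reproducible a current
$J$ can be at a given entropy production (EP). For a single system in a
non-equilibrium steady state (NESS), the precision
$\PP(J):=\av{J}^2/\Var(J)$ is at most half the expected
EP~\cite{barato2015,gingrich2016,horowitz2017}. The same holds for vectors of
currents~\cite{dechant2019}, and correlations with other observables can be
used to tighten the bound~\cite{dechant2021}.

Much less survives under driving or feedback. Under arbitrary driving, EP alone
does not bound precision~\cite{barato2016}. The available relations therefore
bring in other quantities: responses of the
current~\cite{koyuk2020,tanogami2023}, the statistics of a backward
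experiment~\cite{potts2019}, or information
terms~\cite{vanvu2020,honma2026,tojo2026}.

Between these extremes lie systems made of many subsystems that update one
after another, as specified by a Bayes net (BN)~\cite{ito2013}.
Wolpert~\cite{wolpert2020} showed that if each update runs in a local NESS,
then the global EP bounds the sum of the precisions of the individual nodes,
even though the full system is not stationary. That result was later carried
over to subsystems that evolve simultaneously~\cite{kardes2021,tasnim2023}. The
bounds on joint currents in those papers assume independent units, a
time-symmetric protocol, or a single unit that is in a NESS as a whole.

However, the useful output of a machine with many stages is often the total
charge or displacement that the stages deliver together. Its variance involves
the covariances between nodes, which the TURs of~\cite{wolpert2020} leave
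free. To my knowledge, it was not known whether EP bounds the precision of such
a total at all.

In this paper I show that it does, and I determine the bound up to a constant
factor for every graph. The precision can grow as the power
$1,2,7/2,23/4,\ldots$ of the EP, and no other power is optimal for any graph.
I give a rule that computes the power from the graph. I also derive a linear
TUR that includes the covariances and implies the steady-state TUR
of~\cite{wolpert2020}.

\textit{Stochastic thermodynamics of Bayes nets.--- }
I use the framework of~\cite{wolpert2020}. There are finitely many subsystems,
each with a finite state space. Their initial joint state $X^0$ has an
arbitrary distribution. The non-root nodes $v=1,\ldots,N$ run in order, and
$X^v$ is the joint state after node $v$. Each node runs for unit time, which
costs no generality.

Node $v$ changes one subsystem, $g(v)$. It does so through a continuous-time
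Markov chain (CTMC) whose rates depend only on a set of subsystems
$[v]\ni g(v)$. Such an update is called a \textbf{solitary process}. I assume
local detailed balance, allowing nonconservative forces, and set $k_B=1$. The
expected global EP is then~\cite{wolpert2020}
\begin{equation}
\av{\sigma}=\sum_v\left(\av{\sigma_{[v]}}-\av{\Delta I^v}\right).
\label{eq:decomp}
\end{equation}
Here $\sigma_{[v]}$ is the local EP of $[v]$, and $\Delta I^v$ is the change in
the mutual information between $[v]$ and the remaining subsystems. Both
$\av{\sigma_{[v]}}$ and $-\av{\Delta I^v}$ are non-negative.

I distinguish two kinds of node. At a \textbf{steady} node the rates
$W_v(x,y)$, for jumps $x\to y$ of $[v]$, are constant in time, and the marginal
distribution $\pi_v$ of $[v]$ is stationary under them. Writing
$K_v(x,y)=\pi_v(x)W_v(x,y)$, the expected local EP of a steady node is
\begin{equation}
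s_v=\frac12\sum_{x\ne y}\big[K_v(x,y)-K_v(y,x)\big]\ln\frac{K_v(x,y)}{K_v(y,x)} .
\label{eq:sv}
\end{equation}
At a \textbf{free} node there is no restriction on the protocol or the
distribution. Free nodes can measure, erase or compute. The steady-state TUR
of~\cite{wolpert2020} concerns nets with no free nodes. I write $s=\sum_v s_v$
for the sum over steady nodes, so that $s\le\av{\sigma}$.

A current $J_v$ at a steady node adds a weight $a_v(x,y)=-a_v(y,x)$ for each
jump $x\to y$ of $[v]$. At free nodes I set $J_v=0$. A \textbf{total current}
is a sum $J=\sum_vJ_v$.

An \textbf{architecture} $G$ lists $g(v)$ and $[v]$ for each node and declares
each node steady or free, with at least one steady node. A
\textbf{realization} of $G$ is any choice of state spaces, initial
distribution, rates and weights consistent with that list.

\textit{Feedback depth of a BN.--- }
To correct the error of a steady node $v$, a later node must learn how far
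$g(v)$ moved. The final state of $[v]$ is not enough, because its distribution
is $\pi_v$ however fast the currents ran. The later node must compare that
state with a reference held outside $[v]$. The following definition tracks
where such comparisons are possible.

Fix a steady node $w$ and set $U_w(w-1)=[w]$. For $t=w-1,\ldots,1$ in turn, say
that $w$ \textbf{monitors} $t$, written $t\prec w$, if
\begin{equation}
g(t)\in U_w(t)\quad\text{and}\quad
\big(\,t\text{ is free or }U_w(t)\not\subseteq[t]\,\big).
\end{equation}
Then set
\begin{equation}
U_w(t-1)=\begin{cases}U_w(t)\cup[t]&\text{if }t\prec w,\\
U_w(t)&\text{otherwise.}\end{cases}
\end{equation}
If $t$ is steady and $g(t)\in U_w(t)\subseteq[t]$, I call $t$ \textbf{internal}
for $w$. So each $t<w$ is monitored by $w$, is internal for $w$, or leaves the
subsystems in $U_w(t)$ untouched.

The \textbf{feedback depth} $d$ of $G$ is the greatest length of a chain
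$v_1\prec v_2\prec\cdots\prec v_d$ of steady nodes. It can be computed in
polynomial time. A node monitors only its ancestors, so $d$ is at most the
number of steady nodes on some directed path.

\textit{TURs for BNs.--- }
Let $T$ be the set of steady nodes that no node monitors. My first result is
that in every realization,
\begin{equation}
\Var(J)\ge\sum_{v\in T}\frac{2\av{J_v}^2}{s_v}.
\label{eq:linear}
\end{equation}
(See App.~\ref{app:linear}. If $s_v=0$ then $\av{J_v}=0$, and the term is
omitted.)

Cutting the net off after a steady node $v$ places $v$ in $T$. We may also
rescale the earlier currents as we like. So Eq.~\eqref{eq:linear} gives
$\Lambda_v s_v\ge 2\av{J_v}^2$, where
\begin{equation}
\Lambda_v:=\min_{b}\Var\Big(J_v-\sum_{u<v}b_uJ_u\Big)\le\Var(J_v).
\end{equation}
By Eq.~\eqref{eq:decomp}, for every architecture,
\begin{equation}
\av{\sigma}\ge\sum_{v\ \mathrm{steady}}\frac{2\av{J_v}^2}{\Lambda_v}
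-\sum_v\av{\Delta I^v}.
\label{eq:nodewise}
\end{equation}
The steady-state TUR of~\cite{wolpert2020} is this inequality with $\Var(J_v)$
in place of $\Lambda_v$. So correlations between the currents can only improve
it, as happens for single systems~\cite{dechant2021}.

If $d=1$ then $T$ contains all steady nodes. Applying the Cauchy--Schwarz
inequality to Eq.~\eqref{eq:linear} gives $\PP(J)\le s/2$, and hence
\begin{equation}
\av{\sigma}\ge2\PP(J)-\sum_v\av{\Delta I^v}\qquad(d=1).
\label{eq:d1}
\end{equation}

The main result covers every $d$. Define
\begin{equation}
\gamma:=2(3/2)^{d-1}-1 .
\end{equation}
Then every total current in every realization of $G$ obeys
\begin{equation}
\PP(J)\le(30N)^{3(\gamma+1)}\,(1+s)^{\gamma},
\label{eq:upper}
\end{equation}
and the same therefore holds with $\av{\sigma}$ in place of $s$. Conversely,
for every $G$ there is a $c_G>0$ such that, for all large enough $\bar\sigma$,
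some realization of $G$ has
\begin{equation}
\av{\sigma}\le\bar\sigma\quad\text{and}\quad\PP(J)\ge c_G\,\bar\sigma^{\gamma}.
\label{eq:lower}
\end{equation}
(See Apps.~\ref{app:upper} and~\ref{app:lower} for the proofs.)

Thus the least EP needed to reach a large precision $\PP$ is of order
$\PP^{1/\gamma}$. In particular, a TUR that is linear in the EP holds for all
realizations of $G$ if and only if $d=1$.

The constant in Eq.~\eqref{eq:upper} does not depend on the state spaces, the
rates or the initial correlations. The bound also does not charge for the EP of
free nodes or for lost mutual information, whereas Eq.~\eqref{eq:lower} charges
for both. So these costs do not affect the exponent. Finally, linear
combinations of total currents are total currents. Hence Eq.~\eqref{eq:upper}
also bounds $\bm m^{\mathsf T}C^{-1}\bm m$ for any vector of total currents
with mean $\bm m$ and invertible covariance matrix $C$.

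The proof of Eq.~\eqref{eq:upper} rests on two inequalities for a single NESS
(App.~\ref{app:single}). Let $\rho(z)\in[0,1]$ be the distance from $z$ to the
nearest even integer. Draw a state from the NESS, and run the CTMC twice from
that state, independently, for unit time. Let $J$ and $J'$ be the values of a
current in the two runs, and let $s$ be the expected EP of one run. Then
\begin{align}
\av{\rho(J)}&\le8\,(1+s)^{1/2}\,\av{(J-J')^2}^{1/2},\label{eq:L2}\\
\av{\rho(J)}&\le15\,(1+s)^{1/3}\,\av{\rho(J-J')}^{2/3}.\label{eq:L1}
\end{align}
Both say that motion which can be predicted from the initial state is costly.
For example, suppose $J$ equals $1$ except with a small probability $\epsilon$,
when it is $0$ or $2$. The usual TUR requires $s$ of order $1/\epsilon$, whereas
Eq.~\eqref{eq:L1} requires order $1/\epsilon^{2}$.

\textit{Examples of TURs for BNs.--- }
The example in~\cite{wolpert2020} has three subsystems. Node $1$ updates $A$,
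with $[1]=\{A,B\}$, and node $2$ updates $C$, with $[2]=\{B,C\}$. Since
$A\notin[2]$, we have $d=1$. So Eq.~\eqref{eq:d1} applies to $J_1+J_2$, even if
$A$ and $C$ start out perfectly correlated. Now add one edge, letting node $2$
also read $A$. Then $1\prec2$, and the best precision becomes quadratic in the
EP.

Next consider a circuit of steady gates. Each gate updates its own subsystem
once, and no gate reads a subsystem that a later gate will update. For $t<w$ we
then have $g(w)\in U_w(t)\setminus[t]$, so no node is internal, and $\prec$ is
the ancestor relation. Hence $d$ is the ordinary depth of the circuit. At the
other extreme, if all nodes are steady and every $[v]$ is the whole system,
then $d=1$ however large $N$ is.

The process behind Eq.~\eqref{eq:lower} shows where the exponent comes from. The
first node drives a particle around a ring and counts its crossings of marked
bonds, aiming for exactly one. With EP $\bar\sigma$ it misses with probability
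of order $\bar\sigma^{-1/2}$. The second node acts only after a miss, the third
only after a second miss, and so on.

A node that acts with probability $p$ can spend $\bar\sigma/p$ when it does. It
therefore leaves an error with probability of order
$p^{3/2}\bar\sigma^{-1/2}$. After $d-1$ nodes this gives
$p\sim\bar\sigma^{1-(3/2)^{d-1}}$. The last node counts displacement rather
than crossings, and leaves a variance of order
$p^2/\bar\sigma\sim\bar\sigma^{-\gamma}$.

The idea of repeatedly correcting the previous error comes from feedback
coding~\cite{schalkwijk1966}. So does the idea of concentrating an average
budget on rare errors~\cite{gallager2010}. What Eq.~\eqref{eq:upper} adds is
that no thermodynamic process on the same graph can improve on this scheme by
more than a constant factor.

\textit{Discussion.--- }
The node-by-node TUR of~\cite{wolpert2020} takes the same form for every graph.
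The TUR for total currents does not. Its growth is fixed by one integer, the
feedback depth, and each extra level multiplies $1+\gamma$ by $3/2$.

These results have limits. The prefactor in Eq.~\eqref{eq:upper} is crude, so
for $d\ge2$ the content of the bound is its behavior at large EP. The
prefactor does have to grow with $N$ (App.~\ref{app:N}). The optimal
realizations use correlated initial states, frozen memory registers, and state
spaces that grow with $\bar\sigma$, and smaller exponents may apply if these
are forbidden. Finally, I have treated neither currents at non-stationary nodes
nor the fluctuation theorems of~\cite{wolpert2020}.

\appendix

\section{Derivation of the linear TUR}
\label{app:linear}

For a steady node, drop the index $v$ and write
$K^\pm(x,y)=[K(x,y)\pm K(y,x)]/2$. Pairs with $K^+=0$ are left out of all sums.
Using $(p-q)\ln(p/q)\ge2(p-q)^2/(p+q)$ in Eq.~\eqref{eq:sv} gives
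\begin{equation}
\sum_{x\ne y}\frac{(K^-)^2}{K^+}\le\frac{s_v}{2}.
\label{eq:pseudo}
\end{equation}

Fix $v\in T$. I use the standard perturbation of a
NESS~\cite{dechant2019,dechant2020}, multiplying the rates of node $v$ by
$1+\theta\alpha$, where $\alpha=K^-/K^+$ and $|\theta|<1$. This multiplies
$K^-$ by $1+\theta$. So $\pi_v$ remains stationary, and $\av{J_v}$ is
multiplied by $1+\theta$. Earlier currents are unaffected.

I claim that for every steady $w>v$ and every $t$ with $v\le t<w$, the
distribution of $X^t$ restricted to $U_w(t)$ does not depend on $\theta$. The
proof is by induction on $t$, for all $w$ at once. For $t=v$, since $w$ does not
monitor $v$, either $U_w(v)$ is untouched or it lies within $[v]$, whose
distribution is still $\pi_v$. For $t>v$ there are three cases.
\begin{enumerate}
\item If $g(t)\notin U_w(t)$, then nothing in $U_w(t)=U_w(t-1)$ changes at node
$t$.
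\item If $t\prec w$, then the distribution is determined by that of
$U_w(t)\cup[t]=U_w(t-1)$ at time $t-1$.
\item If $t$ is internal for $w$, apply the induction hypothesis to the steady
node $t$. The set $[t]=U_t(t-1)$ still starts in $\pi_t$. So it ends in
$\pi_t$, and it contains $U_w(t)$.
\end{enumerate}
This proves the claim. Taking $t=w-1$ shows that $\av{J_w}$ does not depend on
$\theta$. Therefore $\partial_\theta\av{J}=\av{J_v}$.

Let $M_v$ be the derivative at $\theta=0$ of the log-probability of the
trajectory. It is the sum of $\alpha$ over the jumps at node $v$, minus the
compensator of that sum. So $M_v$ has mean zero given everything before node
$v$, and $\av{M_v^2}=\sum K\alpha^2=\sum K^+\alpha^2\le s_v/2$. The $M_v$ for
different $v\in T$ are therefore orthogonal. Moreover
$\av{JM_v}=\partial_\theta\av{J}=\av{J_v}$. Bessel's inequality now gives
Eq.~\eqref{eq:linear}.

\section{The cost of predictable motion in a NESS}
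\label{app:single}

In this appendix I prove Eqs.~\eqref{eq:L2} and~\eqref{eq:L1}. The use of a
semigroup to control $L^1$ displacements is in the spirit
of~\cite{ledoux1994}, and the cutoff below is in the spirit of weak-type
martingale estimates~\cite{gundy1968}. No result from either paper is needed.

\subsection{Lifting the process}

Adjoin to the state $x$ a counter $j\in\mathbb R/2\mathbb Z$. It starts uniform
and independent of $x$, and it increases by $a(x,y)$ at each jump $x\to y$. The
pair $Y_t=(x_t,j_t)$ is a stationary Markov process. Write $\mu$ for
expectation under its one-time distribution, $L$ for its bounded generator, and
$(\phi,u)=\mu(\phi u)$.

An edge $e$ leads from $e^-=(x,j)$ to $e^+=(y,j+a(x,y))$. The symbol $\sum_e$
means a sum over $x\ne y$ together with an average over $j$. For a bounded
function $u$, define
\begin{align}
\nabla u&=u(e^+)-u(e^-),\nonumber\\
\|u\|_D^2&=\sum_eK^+(\nabla u)^2,\\
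\nu(u)&=\sum_e\frac{(K^-)^2}{K^+}\,u(e^-).\nonumber
\end{align}
By Eq.~\eqref{eq:pseudo}, $\nu(1)\le s/2$. Because $a$ is antisymmetric,
reversing all edges preserves $\sum_e$ and $K^+$ and changes the sign of
$\nabla u$. Hence
\begin{align}
(\phi,Lu)&=\sum_eK\,\phi(e^-)\nabla u\nonumber\\
&=-\frac12\sum_eK^+\nabla\phi\,\nabla u+\sum_eK^-\phi(e^-)\nabla u .
\end{align}
The Cauchy--Schwarz inequality then gives
\begin{equation}
|(\phi,Lu)|\le\|u\|_D\left(\tfrac12\|\phi\|_D+\sqrt{\nu(\phi^2)}\right).
\label{eq:basic}
\end{equation}
Also, $\mu(L(u^2))=0$ implies $2(u,Lu)=-\|u\|_D^2$.

Let $F$ be a function with $|F|\le1$, and put $u_t=e^{tL}F$. Thus $u_t(Y_0)$ is
the conditional mean of $F(Y_t)$ given $Y_0$. The mean squared error of that
prediction is
\begin{equation}
\epsilon_t:=\mu(F^2)-\mu(u_t^2)=\int_0^t\|u_{t'}\|_D^2\,dt' .
\end{equation}
Define $q:=\av{|F(Y_1)-F(Y_0)|}$. I will show that
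\begin{align}
q&\le(6+\sqrt s)\sqrt{\epsilon_1}&&\text{for all }F,\label{eq:qa}\\
q&\le18\,(1+s)^{1/3}\epsilon_1^{2/3}&&\text{if }F=\pm1.\label{eq:qb}
\end{align}
Since $\epsilon_1\le1$, it is enough to prove these with $\epsilon_1$ replaced
by an arbitrary positive $\epsilon\in[\epsilon_1,1]$.

By averaging, there is an $r\in[0,\frac12]$ for which $f:=u_r$ and
$\tilde f:=u_{r+1/2}$ satisfy
\begin{equation}
\|f\|_D^2+\|\tilde f\|_D^2\le2\epsilon .
\end{equation}
All time integrals below run over $[r,r+\frac12]$ unless limits are shown. Note
that $\int\|u_t\|_D\,dt\le\sqrt{\epsilon/2}$. By stationarity and the triangle
inequality,
\begin{equation}
q\le2\av{|F(Y_{r+1/2})-F(Y_r)|}.
\label{eq:half}
\end{equation}

\subsection{General observables}

Let $\psi$ be $(\tilde f-f)/\sqrt\epsilon$, clipped to the interval $[-1,1]$.
Then $\|\psi\|_D\le2$, and pointwise
$|\tilde f-f|\le\psi\,(\tilde f-f)+\sqrt\epsilon/4$. Since
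$\tilde f-f=\int Lu_t\,dt$, Eq.~\eqref{eq:basic} gives
\begin{align}
\mu(|\tilde f-f|)&\le\frac{\sqrt\epsilon}{4}
+\sqrt{\frac\epsilon2}\left(1+\sqrt{\frac s2}\right)\nonumber\\
&\le\sqrt\epsilon\left(1+\frac{\sqrt s}{2}\right).
\end{align}
In Eq.~\eqref{eq:half}, replacing $F(Y_r)$ by $f(Y_0)$ changes the expectation
by at most $\sqrt\epsilon$. So does replacing $F(Y_{r+1/2})$ by
$\tilde f(Y_0)$. This proves Eq.~\eqref{eq:qa}.

\subsection{Binary observables}

Now let $F=\pm1$. The expectation in Eq.~\eqref{eq:half} equals
$1-\av{F(Y_r)F(Y_{r+1/2})}$. The conditional covariance of the two factors
given $Y_0$ has mean at most $\epsilon$ in absolute value, and
$1-\mu(f^2)\le\epsilon$. So
\begin{equation}
q/2\le(f,f-\tilde f)+2\epsilon .
\label{eq:b1}
\end{equation}

The function $\eta_t:=1-u_t^2\in[0,1]$ measures how uncertain the prediction
is. It obeys $\mu(\eta_t)\le\epsilon$ for $t\le1$, and
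$\|\eta_t\|_D\le2\|u_t\|_D$. I cut off the states at which the prediction stays
uncertain for a long time. For $\lambda>0$, let
\begin{equation}
m=\int_0^1\eta_t\,dt,\qquad\kappa=\max(0,1-m/\lambda).
\end{equation}
Then
\begin{equation}
\mu(1-\kappa)\le\frac\epsilon\lambda,\quad
\|\kappa\|_D\le\frac{2\sqrt\epsilon}{\lambda},\quad
\kappa^2m\le\frac\lambda4 .
\end{equation}

Let $\chi(u)=(3u-u^3)/2$. We have $|\chi(u_t)-u_t|\le\eta_t/2$ and
$\partial_t\chi(u_t)=\frac32\eta_tLu_t$. Insert $\kappa$ in $(f,f-\tilde f)$,
and then replace $f-\tilde f$ by $\chi(f)-\chi(\tilde f)$. With
$\phi_t:=\kappa f\eta_t$, this gives
\begin{equation}
(f,f-\tilde f)\le\frac{2\epsilon}{\lambda}+\epsilon
+\frac32\int|(\phi_t,Lu_t)|\,dt .
\label{eq:b2}
\end{equation}
Each of the three factors of $\phi_t$ is at most $1$ in absolute value. Hence
\begin{align}
\|\phi_t\|_D&\le2\sqrt\epsilon/\lambda+\sqrt{2\epsilon}+2\|u_t\|_D,\\
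\int\nu(\phi_t^2)\,dt&\le\nu(\kappa^2m)\le s\lambda/8 .
\end{align}
By Eq.~\eqref{eq:basic} and the Cauchy--Schwarz inequality in time,
\begin{equation}
\int|(\phi_t,Lu_t)|\,dt\le\frac{\epsilon}{\sqrt2\,\lambda}+\frac{3\epsilon}{2}
+\sqrt{\frac{\epsilon s\lambda}{8}} .
\end{equation}
Combining this with Eqs.~\eqref{eq:b1} and~\eqref{eq:b2},
\begin{equation}
q\le10.5\,\epsilon+6.2\,\epsilon/\lambda+1.1\sqrt{\epsilon s\lambda}.
\end{equation}
Choose $\lambda=[\epsilon/(1+s)]^{1/3}$ and use $\epsilon\le\epsilon^{2/3}$.
This proves Eq.~\eqref{eq:qb}.

\subsection{Currents}

Take $F$ to be a function of $j$ alone. Then
$\epsilon_1=\frac12\av{[F(j_0+J)-F(j_0+J')]^2}$, where $j_0$ is uniform and
independent of $(J,J')$.

For $F=\cos\pi j$, averaging over $j_0$ gives
\begin{align}
q&=\tfrac4\pi\av{|\sin(\pi J/2)|}\ge\tfrac4\pi\av{\rho(J)},\\
\epsilon_1&=\av{\sin^2[\pi(J-J')/2]}\le\tfrac{\pi^2}{4}\av{(J-J')^2}.
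\end{align}
Since $6+\sqrt s\le\sqrt{37(1+s)}$ and $\sqrt{37}\,\pi^2/8<8$,
Eq.~\eqref{eq:qa} yields Eq.~\eqref{eq:L2}.

Next let $F=1$ on $[0,1)$ and $F=-1$ on $[1,2)$. For fixed $z$ and $z'$, the
probability that $F(j_0+z)\ne F(j_0+z')$ is $\rho(z-z')$. So
$q=2\av{\rho(J)}$ and $\epsilon_1=2\av{\rho(J-J')}$. Since
$9\cdot2^{2/3}<15$, Eq.~\eqref{eq:qb} yields Eq.~\eqref{eq:L1}.

\section{Derivation of the TUR for arbitrary feedback depth}
\label{app:upper}

If $\av{J}=0$ there is nothing to prove, so rescale to make $\av{J}=1$. Write
$\VV=\Var(J)$ and $\Sigma=1+s$. We may assume that $\VV\le1$, since otherwise
Eq.~\eqref{eq:upper} is trivial. I will use the facts that $\rho$ is even and
subadditive, that $\rho(z)\le|z|$, and that $\rho(1)=1$.

\subsection{Resampling the future}

Let $\xi_t$ be a random list of trajectories of node $t$, one for each possible
initial state of $[t]$. Take $X^0,\xi_1,\ldots,\xi_N$ to be independent. We can
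then write $X^t=\Phi_t(X^{t-1},\xi_t)$ and $J_t=J_t(X^{t-1},\xi_t)$. As
in~\cite{efron1981}, introduce independent copies $\xi'_t$, and put
$\tilde X^t=\Phi_t(X^{t-1},\xi'_t)$.

Let $R_t(x)$ be the current produced by the nodes after $t$ when they start
from $x$ and use the primed lists. That is, $R_N=0$ and
\begin{equation}
R_{t-1}(x)=J_t(x,\xi'_t)+R_t\big(\Phi_t(x,\xi'_t)\big).
\label{eq:R}
\end{equation}
For each $t$, the variable
\begin{equation}
Z_t:=\sum_{v\le t}J_v+R_t(X^t)-1
\end{equation}
has the same distribution as $J-1$. So $\av{Z_t^2}=\VV$.

\subsection{Splitting the future into local terms}

I construct functions $f_{w,t}$, one for each steady $w>t$, with three
properties:
\begin{enumerate}
\item[(i)] $R_t=\sum_{w>t}f_{w,t}$.
\item[(ii)] $f_{w,t}(x)$ depends only on the subsystems in $U_w(t)$ and on
$\xi'_{t+1},\ldots,\xi'_N$.
\item[(iii)] The distribution of $f_{w,t}(X^t)$ is the same for all $t<w$.
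\end{enumerate}
The construction runs backward from $t=N$, where the sum is empty. Given the
functions at time $t$, set, for steady $w>t$,
\begin{equation}
f_{w,t-1}(x)=\begin{cases}f_{w,t}\big(\Phi_t(x,\xi'_t)\big)&\text{if }t\prec w,\\
f_{w,t}(x)&\text{otherwise.}\end{cases}
\end{equation}
If $t$ is steady, one new term is needed. Let $\varphi_t$ be the sum of
$f_{w,t}$ over those $w$ for which $t$ is internal. It depends on $x$ only
through $[t]$. Define
\begin{equation}
\hat J_t(x,\xi)=J_t(x,\xi)+\varphi_t\big(\Phi_t(x,\xi)\big)-\varphi_t(x),
\end{equation}
and set $f_{t,t-1}(x)=\hat J_t(x,\xi'_t)$.

Property (i) follows from Eq.~\eqref{eq:R}, and (ii) follows from the
definition of $U_w$. For (iii), note that $X^{t-1}$, $X^t$ and $\tilde X^t$ are
independent of $\xi'_{t+1},\ldots,\xi'_N$. If $t\prec w$, then (iii) holds
because $\tilde X^t$ is distributed as $X^t$. If $t$ is internal for $w$, it
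holds because $[t]$ has the same distribution at times $t-1$ and $t$. In the
remaining case $f_{w,t-1}(X^{t-1})=f_{w,t}(X^t)$.

Abbreviate $\hat J_t=\hat J_t(X^{t-1},\xi_t)$ and
$\hat J'_t=\hat J_t(X^{t-1},\xi'_t)$, and define $y_t:=\av{\rho(\hat J_t)}$. By
(iii), $\av{\rho(f_{w,t}(X^t))}=y_w$ for all $t<w$. Subtracting $Z_{t-1}$ from
$Z_t$ gives, for steady $t$,
\begin{align}
\hat J_t-\hat J'_t={}&Z_t-Z_{t-1}\nonumber\\
&-\sum_{w:\,t\prec w}\big[f_{w,t}(X^t)-f_{w,t}(\tilde X^t)\big].
\label{eq:key}
\end{align}

Now fix $\xi'_{t+1},\ldots,\xi'_N$. Then $\hat J_t$ is a current of the NESS at
node $t$, with the antisymmetric weights
$a_t(x,y)+\varphi_t(y)-\varphi_t(x)$. Moreover $\hat J'_t$ is its value in a
second run from the same initial state. So Eqs.~\eqref{eq:L2}
and~\eqref{eq:L1} apply to this pair. Their right-hand sides are concave in the
expectations, so they remain true after averaging over the fixed variables.

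\subsection{Induction along chains}

The \textbf{height} of a steady node is the greatest length of a chain of
steady nodes that starts at it. Put $B=15^3(2N)^2$, and define
\begin{equation}
z_1=16\sqrt{\Sigma\VV},\qquad z_{h+1}=(B\Sigma)^{1/3}z_h^{2/3}.
\end{equation}
Since $z_1\le B\Sigma$, the $z_h$ are nondecreasing. In particular they are all
at least $\sqrt\VV$. I claim that $y_t\le z_h$ whenever $t$ has height at most
$h$.

If $t$ has height $1$, the sum in Eq.~\eqref{eq:key} is empty. So
$\av{(\hat J_t-\hat J'_t)^2}\le4\VV$, and Eq.~\eqref{eq:L2} gives $y_t\le z_1$.

If $t$ has height $h+1$, every $w$ in that sum has height at most $h$. So
\begin{equation}
\av{\rho(\hat J_t-\hat J'_t)}\le2\sqrt\VV+2(N-1)z_h\le2Nz_h ,
\end{equation}
and Eq.~\eqref{eq:L1} gives $y_t\le z_{h+1}$. This proves the claim.

Finally, $1=\sum_wf_{w,0}(X^0)-Z_0$. Applying $\rho$ and averaging,
\begin{equation}
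1\le Nz_d+\sqrt\VV\le2Nz_d .
\end{equation}
The recursion has the solution $z_d=B\Sigma\,(z_1/B\Sigma)^{2/(\gamma+1)}$.
Therefore
\begin{equation}
256\,\Sigma\VV=z_1^2\ge(B\Sigma)^2(2NB\Sigma)^{-(\gamma+1)} .
\end{equation}
Since $B\ge16$ and $2NB=(30N)^3$, this establishes Eq.~\eqref{eq:upper}.

\section{Attaining the bound for every architecture}
\label{app:lower}

Fix a chain $v_1\prec\cdots\prec v_d$ of steady nodes and a large number
$\ell$. Let
\begin{equation}
b_k=(3/2)^{k-1},\qquad\ell_k=\lceil\ell^{b_k}\rceil .
\end{equation}
Implied constants in this appendix depend only on $G$.

The state of each subsystem is a list of \textbf{registers}, each of which is
changed by at most one node. Some registers have a \textbf{key}, a further
register that never changes. A register and its key start out equal and
uniformly distributed, independently of all other registers. Nodes not
mentioned below have zero rates, and only the $v_k$ carry currents.

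\subsection{Rings}

Subsystem $g(v_k)$ contains a register $A_k$, a position on a ring of $4\ell_k$
sites, which starts uniform. For $k<d$ it has a key $C_k$. The key is placed in
a subsystem in $U_{v_{k+1}}(v_k)\setminus[v_k]$, a set that is nonempty because
$v_k\prec v_{k+1}$. The register $A_d$ has no key, and starts independent of
all others.

Node $v_k$ computes a command $c_k\in\{-1,0,1\}$ from the other registers in
$[v_k]$, as specified below, with $c_1=1$. If $c_k=0$, the position does not
move. Otherwise it hops at rate $2\ell_k$ in the direction $c_k$, and at rate
$\ell_k$ in the opposite direction. Given $c_k$, the net displacement $D_k$ has
mean $c_k\ell_k$ and variance $3\ell_kc_k^2$. With $p_k:=P(c_k\ne0)$, the local
EP is $s_{v_k}=p_k\ell_k\ln2$.

Set $J_{v_d}=D_d/\ell_d$, so that
\begin{equation}
\av{(J_{v_d}-c_d)^2}=3p_d/\ell_d .
\label{eq:last}
\end{equation}
For $k<d$, let $J_{v_k}$ be the net number of crossings of four equally spaced
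bonds of the ring. The starting site is uniform and independent of
$(c_k,D_k)$. So $J_{v_k}$ is $D_k/\ell_k$ rounded at random to an adjacent
integer, without bias. The variance of this rounding is at most
$|D_k/\ell_k-c_k|$. Since $J_{v_k}-c_k$ is an integer,
\begin{align}
P(J_{v_k}\ne c_k)&\le\av{(J_{v_k}-c_k)^2}\nonumber\\
&\le p_k\left(\frac3{\ell_k}+\sqrt{\frac3{\ell_k}}\right)
\le\frac{4p_k}{\sqrt{\ell_k}} .
\label{eq:miss}
\end{align}

Call ring $k$ \textbf{typical} if $|D_k-c_k\ell_k|\le\ell_k/2$. By the Chernoff
bound for Poisson variables, this fails with probability exponentially small in
$\ell$. For a typical ring with $k<d$, the key $C_k$ and the final value of
$A_k$ determine $D_k$. They therefore also determine $c_k=\mathrm{sgn}\,D_k$
and $J_{v_k}$, and the deficit $c_k-J_{v_k}$ lies in $\{-1,0,1\}$.

\subsection{Relays}

The pair $(A_k,C_k)$ must reach $w=v_{k+1}$. This is done by the nodes $t$ with
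$v_k<t<w$ and $t\prec w$, which I call the relays of link $k$. Different links
have different relays, and no $v_j$ is a relay. The registers of link $k$ are
$A_k$, $C_k$, and those introduced by its relays.

The message of relay $t$ is the binary encoding of all previously introduced
registers of its link that lie in $[t]$. For each bit of the message, $g(t)$
has a new register, called a pad, with $M=\lceil\ell^{2\gamma+1}\rceil$ states.
If $t$ is steady, each pad has a key, placed in a subsystem in the nonempty set
$U_w(t)\setminus[t]$. If $t$ is free, each pad starts in a fixed state.

If the bit is $0$, node $t$ leaves the pad alone. If the bit is $1$, it
resamples the pad uniformly at rate $\ln M$. The bit is read as $1$ exactly when
the pad differs from its starting value. That reading is wrong with probability
at most $2/M$.

Suppose that no bit is misread. Then after each node $t$ with $v_k\le t<w$, the
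pair $(A_k,C_k)$ can be recovered from the registers of the link that have been
introduced so far and lie in $U_w(t)$. This holds at $t=v_k$, because both
registers lie in $U_w(v_k)$. At a node that is not a relay, neither the set nor
these registers change. At a relay, $U_w(t-1)=U_w(t)\cup[t]$, and the registers
in $[t]$ can be read from pads and keys that lie in $U_w(t)$.

Since $U_w(w-1)=[w]$, node $w$ can run this recovery procedure. It sets
$c_{k+1}$ to the decoded value of $c_k-J_{v_k}$, or to $0$ if decoding gives no
value in $\{-1,0,1\}$.

Every node declared steady is indeed steady. The registers that it moves, and
their keys, have not been read or changed by any earlier node, and the keys lie
outside its evolving set. So the moving registers are uniform and independent
of everything else in that set. The rates are constant, and they preserve this
property.

\subsection{EP and precision}

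Each relay multiplies the number of bits in its link by $O(\ln\ell)$. So the
whole system holds $O((\ln\ell)^{N+1})$ bits. Let $\mathcal G$ be the event that
all rings are typical and no bit is misread. A union bound gives
$P(\mathcal G^c)=O(\ell^{-2\gamma})$.

On $\mathcal G$ we have $c_{k+1}=c_k-J_{v_k}$ for all $k<d$. So by
Eq.~\eqref{eq:miss},
\begin{equation}
p_{k+1}\le4p_k/\sqrt{\ell_k}+O(\ell^{-2\gamma}).
\end{equation}
Starting from $p_1=1$, induction gives $p_k=O(\ell^{1-b_k})$. Hence
$s_{v_k}=O(\ell)$ for every $k$.

The global EP is the entropy delivered to the baths plus the change in Shannon
entropy. The pads have symmetric rates, so the first term is $\sum_ks_{v_k}$.
The second is at most the logarithm of the number of joint states, which is
$O((\ln\ell)^{N+1})$. Therefore $\av{\sigma}=O(\ell)$.

On $\mathcal G$ the sum of the currents telescopes, giving $J-1=J_{v_d}-c_d$.
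In all cases $|J_{v_k}|\le1+|D_k|/\ell_k$, so $\av{(J-1)^4}=O(1)$. By
Eq.~\eqref{eq:last} and the Cauchy--Schwarz inequality,
\begin{align}
\av{(J-1)^2}&\le3p_d/\ell_d+O\big(P(\mathcal G^c)^{1/2}\big)\nonumber\\
&=O(\ell^{1-2b_d})+O(\ell^{-\gamma})=O(\ell^{-\gamma}).
\end{align}
Thus $\av{J}\to1$ and $\Var(J)=O(\ell^{-\gamma})$. Taking $\ell$ to be a small
enough constant times $\bar\sigma$ establishes Eq.~\eqref{eq:lower}.

\section{The prefactor must depend on the number of nodes}
\label{app:N}

Let $A$ and $C$ be positions on a ring of $n$ sites, initially equal and
uniform. All nodes are steady and update $A$. Node $1$ has $[1]=\{A\}$ and hops
at rates $2\delta$ and $\delta$. Its current is the displacement $D$, which has
mean $\delta$ and variance $3\delta$. The global EP of this node is at most
$\delta\ln2$ plus the Shannon entropy of $D$. It therefore tends to zero with
$\delta$, uniformly in $n$.

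Nodes $2,\ldots,N$ have $[v]=\{A,C\}$, so $d=2$. Each of them resamples $A-C$
at rate $\Gamma$ from the distribution that it has after node $1$. The full
system is then in equilibrium, so these nodes produce no entropy.

Let $F_v\in(-n/2,n/2]$ represent $A-C$ after node $v$. For $v\ge2$, use the
currents $J_v=(F_v-F_{v-1})(N+1-v)/N$. Then
\begin{equation}
J=D-F_1+\frac1N\sum_{v=1}^NF_v .
\end{equation}
As $n,\Gamma\to\infty$, the difference $D-F_1$ vanishes in mean square, and the
$F_v$ become independent copies of $D$. So $\PP(J)\to N\delta/3$. Even with two
subsystems, $d=2$ and arbitrarily small EP, no bound on precision can be
uniform in $N$.

\end{document}
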